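# A short proof that there is no (95,40,12,20) strongly regular graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azarija and Marc proved by a large computer search that no strongly regular graph has parameters $(95,40,12,20)$. We give a short proof that can be checked by hand. It uses no enumeration of subgraphs and no classification of lattices, root systems or codes.

## 1. Introduction

A graph is *strongly regular with parameters* $(v,k,\lambda,\mu)$ if it is $k$-regular on $v$ vertices, adjacent vertices have $\lambda$ common neighbours, and distinct nonadjacent vertices have $\mu$ common neighbours.

**Theorem** (Azarija–Marc [2]). *There is no strongly regular graph with parameters $(95,40,12,20)$.*

**Previous proofs.** The proof in [2] analyses the 4-cliques and 5-cliques of the graph and then uses star complements. Its last step is a clique search for each of 3,998,479 graphs, and the authors report about two weeks of CPU time in total.

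The graph would give 96 equiangular lines in $\mathbb R^{20}$. The theorem therefore also follows from the much stronger recent result of Djaljapayan, Liao and Yu [3] that the maximum number of such lines is 90. They embed the lines in an even unimodular lattice of rank 24 and treat the possible lattices by root-system estimates, computer-checked certificates and Golay-code arguments. The Leech lattice needs a separate argument. Another proof of the bound 90 is announced in [5]. I know of no earlier proof of the theorem that avoids the computer.

**What is new.** We give such a proof, in four steps.

1. The graph gives a tight frame of 96 vectors in $\mathbb R^{20}$.
2. A translate of the frame lies in an even unimodular lattice of rank 24 *that has a root*.
3. The roots of this lattice must form 24 mutually orthogonal pairs.
4. In the coordinates given by these roots, a double count gives $120=116$.

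The main new points are the root in Step 2, which removes the Leech lattice, and the trace inequality in Step 3, which removes the case analysis over the other lattices. Only two substantial results are quoted. Both are textbook theorems, stated in Section 2.

**Credit for ideas.** The lattice $L$ of Step 2 and the completion argument at the end of that step appear in [3, §§1.1–1.2]. Facts about five-point supports like those in Step 4 appear in the treatment of dimension 18 in [3]. Akiyama [1] excluded the parameters $(266,45,0,9)$ by restricting the roots of a rank-24 lattice with a tight frame and then applying Venkov's identity. Step 3 begins in the same way.

## 2. Two standard results

We write $(x,y)$ for the inner product and call $|x|^2=(x,x)$ the *norm* of $x$. A lattice $L$ is *even* if all its norms are even integers, in which case all its inner products are integers. Its dual is $L^*=\{y\in\mathbb RL:(y,L)\subseteq\mathbb Z\}$, and $L$ is *unimodular* if $L^*=L$. A *root* is a lattice vector of norm 2. The identity matrix, all-ones matrix and all-ones vector are $I$, $J$ and $\mathbf 1$.

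A quadratic space *represents* $a\neq0$ if it has a vector of norm $a$. Over $\mathbb Q_p$, a space with an orthogonal basis of nonzero norms $a_1,\dots,a_n$ has determinant $\prod a_i$ modulo squares, and Hasse invariant $\varepsilon_p=\prod_{i<j}(a_i,a_j)_p$. Here $(\cdot,\cdot)_p$ is the Hilbert symbol, which equals 1 when $p$ is odd and both arguments are $p$-adic units.

**Fact A** (Hasse–Minkowski; [6, Ch. IV, Theorems 6 and 8 and their corollaries]). *Let $T$ be a positive definite quadratic space over $\mathbb Q$ of determinant $d$, and let $a>0$ be rational.*

1. *If $\dim T\ge4$, then $T$ represents $a$.*
2. *If $\dim T=3$, then $T$ represents $a$ provided that, for every prime $p$, either $-ad$ is not a square in $\mathbb Q_p$ or $\varepsilon_p(T)=(-1,-d)_p$.*

**Fact B** (Venkov [7]; see also [4, Ch. 3]). *Let $R$ be the set of roots of an even unimodular lattice of rank 24 in $\mathbb R^{24}$, and put $\kappa=|R|/12$. Then*
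$$\sum_{s\in R}(s,x)(s,y)=\kappa\,(x,y)\qquad\text{for all }x,y\in\mathbb R^{24}.$$

Fact B does not depend on the classification of these lattices. It holds because the theta series weighted by a harmonic quadratic polynomial is a cusp form of weight 14 for $\mathrm{SL}_2(\mathbb Z)$, and hence is zero.

## 3. Proof of the theorem

### Step 1. A tight frame

Suppose the graph exists. Its adjacency matrix $A$ satisfies $A\mathbf 1=40\cdot\mathbf 1$ and $A^2=20I-8A+20J$. Put
$$H=2I-A+\tfrac12J,\qquad G=\begin{pmatrix}\frac52&\frac12\mathbf 1^{\mathsf T}\\ \frac12\mathbf 1&H\end{pmatrix}.$$
Then $H\mathbf 1=\frac{19}2\mathbf 1$ and $H^2=12H-\frac14J$. So $G$ is a symmetric $96\times96$ matrix with
$$G_{ii}=\tfrac52,\qquad G_{ik}=\pm\tfrac12\quad(i\ne k),\qquad G^2=12G.\tag{1}$$
From now on we use only (1).

The eigenvalues of $G$ are 0 and 12, and its trace is 240. Hence $G$ is the Gram matrix of vectors $u_1,\dots,u_{96}$ that span a Euclidean space $V$ of dimension 20. The equation $G^2=12G$ says that
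$$\sum_i(x,u_i)\,u_i=12x,\quad\text{and so}\quad\sum_i(x,u_i)^2=12|x|^2,\qquad\text{for all }x\in V.\tag{2}$$

**Lemma 1.** *Let $x\in V$.*

(a) *If $(x,u_i)\in\mathbb Z+\frac12$ for all $i$, then $|x|^2\ge2$.*

(b) *If $(x,u_i)\in\mathbb Z$ for all $i$ and $x\ne0$, then $|x|^2\ge\frac53$.*

*Proof.* Put $a_i=(x,u_i)$. In case (a), (2) gives $12|x|^2\ge96\cdot\frac14=24$.

In case (b), choose $k$ with $a_k\ne0$. By (2) and (1),
$$12|a_k|=\Big|\sum_ia_iG_{ik}\Big|\le2|a_k|+\tfrac12\sum_i|a_i|.$$
Therefore $12|x|^2=\sum a_i^2\ge\sum|a_i|\ge20|a_k|\ge20$. ∎

### Step 2. An even unimodular lattice with a root

Adjoin a vector $c$ of norm 6 orthogonal to $V$, and put $z_i=u_i+\frac12c$. Then
$$|z_i|^2=4,\qquad(z_i,c)=3,\qquad(z_i,z_k)\in\{1,2\}\quad(i\ne k).$$
So $c$ and the $z_i$ generate an even lattice $L$ of rank 21.

**Lemma 2.** *The lattice $L$ embeds isometrically in an even unimodular lattice $N\subset\mathbb R^{24}$ of rank 24 that has a root.*

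*Proof.* Choose an orthogonal basis of $\mathbb QL$ and map its 21 vectors, one at a time, to orthogonal vectors of the same norms in the standard space $\mathbb Q^{24}$. Fact A(1) allows this, since the available orthogonal complement always has dimension at least 4. We may thus assume that $L\subset\mathbb Q^{24}$. Let $T$ be the 3-dimensional orthogonal complement of $L$ in $\mathbb Q^{24}$.

*The determinant of $T$.* We have $2u_i=2z_i-c\in L$. For $y\in L^*$, (2) gives
$$48y=\sum_i(y,2u_i)\,2u_i+8(y,c)\,c\in L.$$
So no prime $p\ge5$ divides $\det L=|L^*/L|$. Since $\mathbb QL\perp T=\mathbb Q^{24}$, both $\det L$ and $\det T$ are equal, modulo rational squares, to the same $d\in\{1,2,3,6\}$.

*The space $T$ represents 2 or 3.* Put $a=3$ if $d=1$, and $a=2$ otherwise. Modulo squares, $-ad$ is $-1$, $-3$ or $-6$. None of these is a square in $\mathbb Q_2$ or in $\mathbb Q_3$.

For $p\ge5$, the lattice $L\otimes\mathbb Z_p$ has unit determinant, so it has an orthogonal basis whose norms are units. Hence $\varepsilon_p(\mathbb QL)=1$, and
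$$1=\varepsilon_p(\mathbb Q^{24})=\varepsilon_p(\mathbb QL)\,\varepsilon_p(T)\,(d,d)_p=\varepsilon_p(T).$$
Also $(-1,-d)_p=1$. By Fact A(2), some $t\in T$ has norm $a$.

*Adding a root.* Put $\rho=t$ if $a=2$, and $\rho=(c+2t)/3$ if $a=3$. In both cases $|\rho|^2=2$. In the first case $\rho\perp L$. In the second, $(\rho,c)=2$ and $(\rho,z_i)=1$ for all $i$. So $M=L+\mathbb Z\rho$ is an even lattice in $\mathbb Q^{24}$.

*Completion.* Let $E\subset\mathbb Q^{24}$ be the even unimodular lattice $E_8\oplus E_8\oplus E_8$, in its usual coordinates. Put
$$F=(E+M)^*=\{e\in E:(e,M)\subseteq\mathbb Z\},\qquad N=F+M.$$
The lattice $N$ has rank 24. It is even, because $F$ and $M$ are even and $(F,M)\subseteq\mathbb Z$.

Let $y\in N^*$. Then $y\in F^*=E+M$, so $y=e+m$ with $e\in E$ and $m\in M$. The vector $e=y-m$ has integer inner products with $M$, so $e\in F$ and $y\in N$. Thus $N$ is unimodular, and it contains $L$ and $\rho$. ∎

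### Step 3. The roots are mutually orthogonal

Let $R$ be the set of roots of $N$. By Lemma 2, $\kappa=|R|/12>0$.

**Lemma 3.** *Let $r\in R$. Either $(r,c)=0$, or $(r,c)=\pm2$ and $r\perp V$.*

*Proof.* Put $\ell=(r,c)\in\mathbb Z$, and let $x$ be the orthogonal projection of $r$ to $V$. Then
$$|x|^2\le2-\frac{\ell^2}6,\qquad(x,u_i)=(r,z_i)-\frac\ell2\in\mathbb Z+\frac\ell2.$$
In particular $|\ell|\le3$. Lemma 1(a) excludes odd $\ell$. If $\ell=\pm2$, then $|x|^2\le\frac43$, so $x=0$ by Lemma 1(b). ∎

Put $P=\{r\in R:(r,c)=2\}$.

**Lemma 4.** *We have $|P|=3$ and $R=\{\pm e_1,\dots,\pm e_{24}\}$, where the $e_j$ are mutually orthogonal.*

*Proof.* Let $n=|P|$. Fact B with $x=y=c$ gives $8n=6\kappa$, so $n>0$. Fact B with $x=c$ and $y=r\in P$ gives $4\sum_{s\in P}(r,s)=2\kappa$, that is,
$$\sum_{s\in P}(r,s)=\frac{2n}3.\tag{3}$$
The left side is an integer, so 3 divides $n$.

For distinct $r,s\in P$ we have $(r,s)\le1$. By Cauchy–Schwarz, $16=(r+s,c)^2\le6\,(4+2(r,s))$, so $(r,s)>-1$. Hence $(r,s)\in\{0,1\}$. Since $(r,r)=2$, (3) now gives
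$$\sum_{s\in P}(r,s)^2=\frac{2n}3+2\qquad(r\in P).\tag{4}$$

The vectors $r-\frac13c$, for $r\in P$, are orthogonal to both $V$ and $c$. Their Gram matrix $\Gamma$ therefore has rank at most 3. Its entries are $(r,s)-\frac23$. By (3) and (4),
$$\operatorname{tr}\Gamma=\frac{4n}3,\qquad\operatorname{tr}\Gamma^2=n\Big(\frac{2n}3+2-\frac43\cdot\frac{2n}3+\frac{4n}9\Big)=n\Big(\frac{2n}9+2\Big).$$
Cauchy–Schwarz for the nonzero eigenvalues gives $(\operatorname{tr}\Gamma)^2\le3\operatorname{tr}\Gamma^2$. This simplifies to $10n\le54$. As $n$ is a positive multiple of 3, we get $n=3$. Hence $\kappa=4$ and $|R|=48$.

Finally, Fact B gives $\sum_{s\in R}(r,s)^2=8$ for every root $r$. The terms $s=\pm r$ already contribute 8, so every other root is orthogonal to $r$. ∎

### Step 4. A double count

Choose the notation so that $P=\{e_{22},e_{23},e_{24}\}$. Give each $y\in\mathbb R^{24}$ the coordinates $y_j=(y,e_j)$, so that $(y,y')=\frac12\sum_jy_jy'_j$. Vectors of $N$ have integer coordinates. Moreover,
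$$\text{no vector of }N\text{ has exactly four odd coordinates.}\tag{5}$$
Otherwise, subtracting integer multiples of the $e_j$ would leave a vector of $N$ with four coordinates 1 and all others 0. That would be a root different from every $\pm e_j$.

By Lemma 3, $c$ has coordinates $(0,\dots,0,2,2,2)$, and the last three coordinates of each $u_i$ vanish. So
$$u_i=(w_i,0,0,0),\qquad z_i=(w_i,1,1,1),\qquad\text{with }w_i\in\mathbb Z^{21}.$$
In terms of the ordinary dot product, (1) says that $w_i\cdot w_i=5$ and $w_i\cdot w_k=\pm1$ for $i\ne k$.

Let $B_i$ be the support of $w_i$. The nonzero entries of $w_i$ are either five entries $\pm1$, or one entry $\pm2$ and one entry $\pm1$. Applying (5) to $z_i$ excludes the second possibility. So $|B_i|=5$.

Since $w_i\cdot w_k$ is odd, $|B_i\cap B_k|$ is odd. Applying (5) to $z_i-z_k$ shows that it is not 3. Thus **any two supports are equal or meet in exactly one point.**

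The incidence vectors of the distinct supports therefore have Gram matrix $4I+J$. This matrix is positive definite, so there are at most 21 distinct supports. As $96>4\cdot21$, some set $B$ is the support of $m\ge5$ of the $w_i$.

Multiply each of these $m$ vectors by $\pm1$ so that it has an even number of negative entries, which is possible because 5 is odd. Any two of them then differ in an even number of places. Their dot product is thus congruent to 5 modulo 4, and so equals 1. Their Gram matrix is again $4I+J$, so they are linearly independent. Hence $m=5$, and they span all vectors supported on $B$.

It follows that $e_j\in V$ for each $j\in B$. By (2) with $x=e_j$, each $j\in B$ lies in $B_i$ for exactly $12|e_j|^2=24$ indices $i$. On the other hand, $B_i=B$ for five indices $i$, and $|B\cap B_i|=1$ for the other 91. Therefore
$$120=5\cdot24=\sum_{i=1}^{96}|B\cap B_i|=5\cdot5+91=116.$$
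This contradiction proves the theorem. ∎

## 4. Consequences

We showed that no symmetric matrix of order 96 satisfies (1). So the following known nonexistence results also hold without computation.

- There is no regular two-graph on 96 points with eigenvalues $19$ and $-5$. If $S$ were its Seidel matrix, then $\frac12(5I+S)$ would satisfy (1).
- There is no strongly regular graph with parameters $(96,45,24,18)$ or $(96,38,10,18)$. If $A$ were its adjacency matrix, then $3I+A-\frac12J$ or $2I-A+\frac12J$, respectively, would satisfy (1).
- There is no partial geometry with parameters $(s,t,\alpha)=(4,9,2)$. Its point graph would have parameters $(95,40,12,20)$.

## References

[1] K. Akiyama, *Nonexistence of a strongly regular graph with parameters (266,45,0,9): a certificate-free Lean proof*, arXiv:2609.08319 (2026).

[2] J. Azarija and T. Marc, *There is no (95,40,12,20) strongly regular graph*, J. Combin. Des. 28 (2020), 294–306; arXiv:1603.02032.

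[3] V. Djaljapayan, Z.-Q. Liao and W.-H. Yu, *Real equiangular lines in dimensions 18–20 and sharp fixed-angle bounds*, arXiv:2611.34855, version dated 25 November 2026.

[4] W. Ebeling, *Lattices and Codes*, 3rd ed., Springer Spektrum, 2013.

[5] G. Greaves, H. A. Phan and H. Zhu, *Equiangular lines in dimension 19 and the lattice of a Seidel matrix*, arXiv:2612.07140 (2026).

[6] J.-P. Serre, *A Course in Arithmetic*, Graduate Texts in Mathematics 7, Springer, 1973.

[7] B. B. Venkov, *Even unimodular 24-dimensional lattices*, Chapter 18 of J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.
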